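# Efficiency in directed modular networks: resistance bounds and the effect of reciprocity

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady state of a random walk on a directed modular network is commonly estimated by multiplying the inward degree of a node by a community factor, called efficiency. This estimate is a mean-field one, and the general rigorous bounds available deteriorate with the spectral gap, which modular structure makes small. We prove a bound, valid at every node of any network with independent links, in which effective resistance replaces the gap. It gives the efficiency law for communities of unequal sizes, arbitrary degree heterogeneity and arbitrary reciprocity, provided they are well connected internally and their degrees grow faster than logarithmically. A single edge in each direction may suffice to couple them. We then find the first correction to the law: the efficiency of a community is raised by its reciprocity times its mean inverse degree. Finally, we show that corrections of this order can accumulate. In a chain of $K$ exactly balanced communities of degree $d$, efficiencies can differ by a factor of about $\exp(K/d)$.

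## I. Introduction

Diffusion on a network is used to describe transport and to rank web pages, cortical areas and competitors. In each case one wants to read the long-time occupation probability of a node, its *activity*, from the wiring. Comin, Viana, Antiqueira and Costa [1] proposed that in a directed modular network the activity per inward edge, the *efficiency*, is a property of the community. They found it to be governed by the balance of edges between communities, with little influence of internal degree or topology and none of reciprocity. Here we prove a general form of this law, compute its first correction, and show how it can fail.

### A. The undirected case

On a connected undirected network the activity $\mathcal A_v$ of node $v$ is proportional to its degree. The same holds whenever $k_v^{\rm in}=k_v^{\rm out}$ at every node. Bottlenecks then slow the approach to the steady state but do not change it. Our aim is to recover this insensitivity to bottlenecks when the edges have random directions.

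### B. The directed case

For directed networks, proportionality to the inward degree is a mean-field approximation [2]. Its modular version in [1] reads

$$\mathcal A_v\approx\xi_m k_v^{\rm in},\qquad \xi_m=\frac{\pi_m}{N_m\bar x_m^{\rm in}} .\tag{1}$$

Here $v$ belongs to community $m$, which has $N_m$ nodes and mean inward degree $\bar x_m^{\rm in}$, and $\pi$ is the steady state of a walk on the communities. Masuda, Kawamura and Kori [3] had obtained a closely related approximation from spanning trees. Neither work bounds the error.

Rigorous results exist for particular ensembles. Cooper and Frieze [4] treated the Erdős–Rényi (ER) digraph down to its connectivity threshold, and the configuration model is studied in [5, 6]. Bianchi, Passuello and Quattropani [7] determined the mixing behavior for a bounded number of statistically identical ER communities, including very weak coupling.

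For general edge probabilities, Kenter [8] proved concentration under conditions on degree ratios and on the spectrum of the mean chain. Bounds for the related Rank Centrality chain [9], including the recent entrywise ones [10, 11], depend on a spectral gap. This is restrictive for modular networks. If two communities of $N/2$ nodes are joined by $M$ edges, the Laplacian gap is at most $4M/N$, so an error bound of the form $\sqrt{\log N/\text{gap}}$ requires $M\gg N\log N$. Effective resistance has replaced the gap for least-squares and likelihood estimators of rankings [12, 13], and the total length of electrical flows also enters [13]. We know of no such result for the steady state of a random directed network.

Theorem 1 supplies one. Theorem 2 derives the efficiency law from it, Theorem 3 gives the first correction, and Theorem 4 shows that both error terms of Theorem 1 are needed.

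## II. Methods

How much can the steady state move when the direction of one edge is changed? We answer this exactly and then sum the effects over all edges. Throughout, $c$ and $C$ are positive constants, absolute unless stated otherwise.

**The ensemble.** There are $N\ge2$ nodes and a set $E$ of *links*, each joining two distinct nodes. Parallel links are allowed, and $n=N+|E|$. A link has two opposite *arcs*. The arc $\alpha$ goes from $\alpha^-$ to $\alpha^+$, has indicator of presence $A_\alpha$, and has probability $p_\alpha=\mathbb EA_\alpha$.

Different links are independent, but the two arcs of one link may have any joint law. A link is *random* if its state is not almost surely constant. Links that are almost surely empty are discarded.

Put $\nabla_\alpha F=F(\alpha^-)-F(\alpha^+)$, and write $|\nabla_eF|$ for its modulus on a link $e$. Arc weights $f$ form a *circulation* if $\sum_\alpha f_\alpha\nabla_\alpha F=0$ for all $F$. A *balance vector* of weights $w$ is a positive vector $y$ for which $y_{\alpha^-}w_\alpha$ is a circulation. For strongly connected weights it exists and is unique up to scale. If $x$ is the suitably normalized balance vector of $A$, then

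$$\mathcal A_v=x_vk_v^{\rm out}=\sum_{\alpha^+=v}x_{\alpha^-}A_\alpha .\tag{2}$$

For a strongly connected circulation $f$, define

$$\Delta F(v)=\sum_{\alpha^-=v}f_\alpha\nabla_\alpha F,\qquad \Delta^*F(v)=-\sum_{\alpha^+=v}f_\alpha\nabla_\alpha F .$$

These operators are adjoint, and $\langle F,\Delta F\rangle=\frac12\sum_\alpha f_\alpha(\nabla_\alpha F)^2$. Their kernels are the constants, so $\Delta h^{ab}=\mathbf 1_a-\mathbf 1_b$ has a solution $h^{ab}$, unique up to a constant.

**The two parameters.** Assume that the mean network $p$ is strongly connected, with balance vector $z$. Let $\bar w_\alpha=z_{\alpha^-}p_\alpha$, and let $\bar h^{ab}$ be the solution above for $f=\bar w$. The conductance $c_e$ is the average of $\bar w$ over the two arcs of $e$. It defines the energy and the effective resistance,

$$\mathcal E(F)=\sum_ec_e|\nabla_eF|^2,\qquad R(u,v)=\max_F\frac{(F(u)-F(v))^2}{\mathcal E(F)} .$$

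For a set $D$ of links, let $z_D$ be the largest value of $z$ on its endpoints, and $R_D$ the largest resistance between two of its endpoints. For a single link we write $z_e$ and $R_e$. Define

$$\rho=\min\sum_Dz_DR_D,\qquad \Lambda=\max_{a,b}\sum_{e\text{ random}}z_eR_e\,c_e|\nabla_e\bar h^{ab}| ,\tag{3}$$

where the minimum is over families of sets $D$ that cover the random links. In particular,

$$z_eR_e\le\rho\le\max z\cdot\max R$$

for every random link $e$. Both parameters depend only on the mean network and on which links are random. Neither depends on the scale of $z$.

**Configurations.** A *configuration* is a weight vector with $0\le w_\alpha\le z_{\alpha^-}$ that equals $\bar w$ on nonrandom links. The actual network corresponds to $w_\alpha=z_{\alpha^-}A_\alpha$, whose balance vector is $x/z$. Define $c_e(w)$ and $\mathcal E_w$ as above, with $w$ in place of $\bar w$.

If $w$ is strongly connected, let $y$ be its balance vector with $\min y=1$, and set

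$$L_{ab}(w)=\log(y_a/y_b),\qquad S(w)=\max_{a,b}L_{ab}(w).$$

Otherwise set $S=\infty$. Call $w$ *regular* if $S\le2$ and $\mathcal E_w\ge\mathcal E/4$. For regular $w$ we use $\Delta$, $\Delta^*$ and $h^{ab}$ with $f_\alpha=y_{\alpha^-}w_\alpha$. Then

$$\langle F,\Delta F\rangle\ge\mathcal E_w(F)\ge\mathcal E(F)/4 .\tag{4}$$

Comparing a nonreversible chain with its symmetrization is classical [14]. We need a version that holds between any two levels of a potential. For an interval $I$, let $h_I(v)$ be the point of $I$ nearest to $h(v)$.

**Lemma 1.** *If $w$ is regular and $h=h^{ab}$, then $\mathcal E_w(h_I)\le|I|$ for every interval $I$, and*

$$\sum_{e\text{ random}}z_e\,(c_e+c_e(w))\,|\nabla_eh|^2\le20\rho .\tag{5}$$

*Proof.* Let $\varphi$ be the projection onto $I$, and let $\Phi'=\varphi$. Since $0\le\varphi'\le1$,

$$\Phi(t)-\Phi(s)-\varphi(s)(t-s)\ge\tfrac12(\varphi(t)-\varphi(s))^2 .$$

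Take $s=h(\alpha^-)$ and $t=h(\alpha^+)$, multiply by $f_\alpha$, and sum over arcs. The terms in $\Phi$ cancel because $f$ is a circulation. The left side becomes $\langle h_I,\Delta h\rangle=h_I(a)-h_I(b)\le|I|$, and the right side is at least $\mathcal E_w(h_I)$.

Now let $I$ be the smallest interval containing the values of $h$ on the endpoints of $D$. Then $|I|^2\le R_D\,\mathcal E(h_I)\le4R_D|I|$, so $|I|\le4R_D$. Hence

$$\sum_{e\in D}(c_e+c_e(w))|\nabla_eh|^2\le5|I|\le20R_D.$$

Summing over an optimal cover gives (5). ∎

To bound $\Lambda$, regard $D$ as a graph with weights $c_e$. Let ${\rm vol}$ denote sums of its degrees, and let $\deg_D$ be its smallest degree. Its Cheeger constant $\phi_D$ is the minimum of ${\rm cut}(U)/{\rm vol}(U)$ over nonempty node sets with at most half the total volume ${\rm vol}(D)$. The next estimate is known for undirected expanders [15].

**Lemma 2.** *For all $a,b$ and $D$,*

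$$\sum_{e\in D}c_e|\nabla_e\bar h^{ab}|\le\frac4{\phi_D}\log_2\frac{{\rm vol}(D)}{\deg_D}.$$

*Proof.* Write $h=\bar h^{ab}$. Lemma 1 with $w=\bar w$ gives $\mathcal E(h_I)\le|I|$.

Let $t_0$ be a volume median of $h$ on $D$, and put $U(t)={\rm vol}\{h>t\}$. While $U(t_k)>0$, let $t_{k+1}$ be the first level with $U(t_{k+1})\le U(t_k)/2$. There are at most $\log_2({\rm vol}(D)/\deg_D)$ intervals $I_k=[t_k,t_{k+1}]$. For each of them,

$$T_k:=\sum_{e\in D}c_e|\nabla_eh_{I_k}|=\int_{I_k}{\rm cut}\{h>t\}\,dt\ge\tfrac12\phi_D|I_k|U(t_k).$$

The links contributing to $T_k$ have total weight at most $U(t_k)$. Cauchy–Schwarz gives $T_k^2\le U(t_k)|I_k|\le2T_k/\phi_D$, so $T_k\le2/\phi_D$. Sum over $k$ and repeat for $-h$. ∎

The response to one link is a rank-one perturbation formula, of the kind introduced in [16].

**Lemma 3.** *Let $\rho$ be smaller than a suitable absolute constant, and let $w$ be regular. Let the configuration $w'$ differ from $w$ only on a random link $e$, with arcs $\alpha:u\to v$ and $\alpha':v\to u$. Let $\Delta^*g=\mathbf 1_u-\mathbf 1_v$ with $g(v)=0$, and put*

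$$\beta_1=y_u(w'_\alpha-w_\alpha),\qquad\beta_2=y_v(w'_{\alpha'}-w_{\alpha'}).$$

*Then $w'$ is strongly connected, with balance vector $y\psi$, where*

$$\psi=1+\beta_1g(u)-(\beta_1-\beta_2)g=1+O(\rho).\tag{6}$$

*Moreover, for all $a,b$,*

$$|L_{ab}(w')-L_{ab}(w)|\le C\|w'-w\|_\infty|\nabla_eh^{ab}|,\qquad|\nabla_eh^{ab}|\le4R_e .\tag{7}$$

*Proof.* By the maximum principle, $0\le g\le g(u)$. By (4),

$$g(u)=\langle g,\Delta^*g\rangle\ge g(u)^2/(4R_e),$$

so $g(u)\le4R_e$. Since $|\beta_i|\le Cz_e$, we get $\psi=1+O(\rho)>0$.

The net outflow of the weights $(y\psi)_{\alpha^-}w'_\alpha$ is

$$\Delta^*\psi+(\beta_1\psi(u)-\beta_2\psi(v))(\mathbf 1_u-\mathbf 1_v).$$

Here $\psi(u)=1+\beta_2g(u)$ and $\psi(v)=1+\beta_1g(u)$. The second term is therefore $(\beta_1-\beta_2)(\mathbf 1_u-\mathbf 1_v)$, and it cancels the first.

Thus every arc of positive weight in $w'$ lies on a directed cycle. Also $\mathcal E_{w'}\ge(\frac14-\rho)\mathcal E$, so $w'$ is weakly connected, and hence strongly connected. Finally, adjointness gives $g(a)-g(b)=\nabla_\alpha h^{ab}$, and (7) follows from (6). ∎

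The last tool is the entropy method [17], with allowance for an exceptional event. For a function $G$ of independent links, let $G^{(e)}$ be its value after resampling link $e$, and put

$$\mathcal V(G)=\sum_e\mathbb E[(G-G^{(e)})_+^2\mid w].$$

**Lemma 4.** *Suppose that $|G|\le1$, and that $\mathcal V(G)\le\nu$ outside an event of probability $\delta$. Then for $\lambda>0$,*

$$\log\mathbb E\exp(\lambda(G-\mathbb EG))\le\lambda^2(\nu+4n\delta\,{\rm e}^{2\lambda}).$$

*Proof.* For a variable $H$ with independent copy $H'$,

$${\rm Ent}({\rm e}^H)\le{\rm Cov}(H,{\rm e}^H)\le\mathbb E[{\rm e}^H(H-H')_+^2].$$

Tensorization of entropy and the bound $\mathcal V\le4n$ give, for $0<t\le\lambda$,

$${\rm Ent}({\rm e}^{tG})\le t^2\,\mathbb E[{\rm e}^{tG}\mathcal V]\le t^2(\nu+4n\delta\,{\rm e}^{2\lambda})\,\mathbb E{\rm e}^{tG}.$$

The derivative of $t^{-1}\log\mathbb E{\rm e}^{tG}$ equals ${\rm Ent}({\rm e}^{tG})/(t^2\mathbb E{\rm e}^{tG})$. Integrate from $0$ to $\lambda$. ∎

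## III. Results

### A. Efficiency for arbitrary networks

By (2), efficiencies are determined by the vector $x$. It is uniformly close to the corresponding vector of the mean network.

**Theorem 1.** *There are absolute constants $c_0,C>0$ with the following property. If $\epsilon=\sqrt{\rho\log n}+\Lambda\le c_0$, then with probability at least $1-n^{-10}$ the network is strongly connected and*

$$\max_{a,b}\left|\log\frac{x_a}{x_b}-\log\frac{z_a}{z_b}\right|\le C\epsilon .$$

*Proof.* We may assume that some link is random. Switch the disorder on gradually: for $t\in[0,1]$, give each link independently its actual weights with probability $t$, and its mean weights otherwise. The resulting configuration $w$ has independent links and mean $\bar w$.

The function $\omega(t)=\mathbb E\min(S,1)$ is a polynomial in $t$, and $\omega(0)=0$. Fix $t$ with $\omega(t)\le1/2$. We will show that $\omega(t)\le1/4$. We repeatedly use $\log n\le c_0^2/\rho$ and $\rho\le c_0^2$, with $c_0$ small.

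*Step 1: energy and sensitivity.* The matrix Chernoff bound [18] concerns a sum of independent positive semidefinite matrices of dimension at most $N$. If each has norm at most $\rho$ and the sum has mean equal to the identity, then its smallest eigenvalue is below $1/2$ with probability at most $N{\rm e}^{-1/(8\rho)}$.

Apply this to the link terms of $\mathcal E_w$, on functions modulo constants with the inner product $\mathcal E$. A random link has norm at most $z_eR_e\le\rho$, and nonrandom terms can be split into arbitrarily small pieces. Therefore

$$\mathbb P(\mathcal E_w\not\ge\mathcal E/2)\le n\,{\rm e}^{-1/(8\rho)} .\tag{8}$$

If $w$ is regular and $w'$ is obtained by resampling $e$, then $\mathbb E[\|w'-w\|_\infty^2\mid w]\le2z_e(c_e+c_e(w))$. By (5) and (7), for an absolute $C_1\ge10$,

$$\sum_e\mathbb E[(L_{ab}-L_{ab}^{(e)})^2\mid w]\le C_1\rho .\tag{9}$$

*Step 2: $S$ is rarely large.* Take $G=\min(S,1)$, and suppose that $\mathcal E_w\ge\mathcal E/2$.

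- If $S\le2$, then $w$ is regular. Choosing $a,b$ with $L_{ab}=S$ in (9) gives $\mathcal V(G)\le C_1\rho$.
- If $S>2$, no change of one link can produce $S\le1$. The changed configuration would be regular, and Lemma 3 applied to it would give $S(w)\le1+C\rho$. So $\mathcal V(G)=0$.

Use Lemma 4 with $\lambda=1/(16C_1\rho)$. By (8), the term $4n\delta{\rm e}^{2\lambda}$ is at most $\rho$. Since $\mathbb EG\le1/2$,

$$\mathbb P(S>3/4)\le\exp(-\lambda/4+2C_1\rho\lambda^2)={\rm e}^{-\lambda/8}.$$

Thus the event $\mathcal G=\{S\le3/4,\ \mathcal E_w\ge\mathcal E/2\}$ fails with probability

$$\delta_1\le{\rm e}^{-c_1/\rho}\le n^{-11},$$

where $c_1$ is absolute. On $\mathcal G$, every change of one random link leaves $S\le1$.

*Step 3: the mean.* Fix $b$. Put $Y_v=y_v/y_b$ if $S\le1$, and $Y_v=0$ otherwise. The weights $Y_{\alpha^-}w_\alpha$ always form a circulation. Testing their expectation against $\bar h^{ab}$ gives

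$$\mathbb EY_a-\mathbb EY_b=-\sum_\alpha{\rm Cov}(Y_{\alpha^-},w_\alpha)\,\nabla_\alpha\bar h^{ab}.\tag{10}$$

Only random links contribute. Let $\alpha$ belong to such a link $e$, and let $w'$ be $w$ with both weights of $e$ set to zero. Since $w'$ is independent of $w_\alpha$,

$${\rm Cov}(Y_u,w_\alpha)=\mathbb E[(Y_u(w)-Y_u(w'))(w_\alpha-\bar w_\alpha)].\tag{11}$$

On $\mathcal G$ the first factor is $O(z_eR_e)$ by (7), and $\mathbb E|w_\alpha-\bar w_\alpha|\le2\bar w_\alpha$. The covariance is therefore $O(z_eR_ec_e+z_e\delta_1)$. Also $z_e|\nabla_e\bar h^{ab}|\le4\rho$ by (7), and $\mathbb EY_b\le1$. Hence (10) yields

$$\mathbb EY_a\le1+C(\Lambda+\rho).$$

*Step 4: the fluctuations.* On $\mathcal G$, (9) gives $\mathcal V(Y_a/3)\le C_1\rho$. Apply Lemma 4 with $\lambda=\sqrt{\log n/\rho}\le c_0/\rho$. Again $4n\delta_1{\rm e}^{2\lambda}\le\rho$, so

$$\mathbb P\left(Y_a>\mathbb EY_a+3(2C_1+13)\sqrt{\rho\log n}\right)\le n^{-13}.$$

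Take a union bound over $a,b$. With probability at least $1-n^{-10}$, the event $\mathcal G$ holds and $S\le C\epsilon$. Consequently $\omega(t)\le C\epsilon+n^{-10}\le1/4$.

The continuous function $\omega$ starts at zero and takes no value in $(1/4,1/2]$. So $\omega(1)\le1/4$, and Step 4 at $t=1$ is the assertion. ∎

### B. Efficiency for ER and Barabási–Albert communities

Consider communities $V_1,\dots,V_K$ of sizes $N_m$, with $K\ge2$ and at most one link per pair of nodes. Then $\log n$ is of order $\log N$.

Inside a community, we require the two arcs of each link to have the same probability $p_e$. The expected internal degrees $d_v=\sum_{e\ni v}p_e$, summed over internal links, must be at least $d$. The weights $p_e$ of each community must have Cheeger constant at least $\phi$.

This covers directed ER communities. It also covers the construction of [1] on any fixed graph, such as a realization of the ER or Barabási–Albert model. There each edge receives a random direction and is made mutual with probability $r_m$, so $p_e=(1+r_m)/2$. We impose no upper bound on the degrees.

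The coupling is given by an irreducible matrix $M_{ml}$ with zero diagonal. Let $\zeta$ be its balance vector:

$$\zeta_m\sum_lM_{ml}=\sum_l\zeta_lM_{lm}.\tag{12}$$

By the Markov chain tree theorem [19], $\zeta_m$ is proportional to the sum, over spanning trees directed toward $m$, of the product of the entries of $M$ along the tree. We treat two kinds of coupling.

**(a) Random.** Each arc from $V_m$ to $V_l$ is present independently with probability $M_{ml}/(N_mN_l)$. Let $J$ be the number of adjacent pairs of communities. Over those pairs, let $M_*$ be the minimum of $M_{ml}+M_{lm}$, and $\kappa$ the maximum of $\zeta_m/\zeta_l$. Put

$$\sigma=\kappa J\Big(\frac1{\phi^2d}+\frac1{M_*}\Big)\log n,\qquad\epsilon=\sqrt\sigma+\frac\sigma\phi .$$

**(b) Fixed.** Exactly $M_{ml}$ arcs go from $V_m$ to $V_l$, in arbitrary fixed positions. With $B=\max_m\sum_lM_{ml}$, put

$$\sigma=\frac{K\log n}{\phi^2d},\qquad\epsilon=\sqrt\sigma+\frac\sigma\phi+\frac{KB}{\phi^2d}.$$

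**Theorem 2.** *In either case, suppose that $\epsilon$ is smaller than a suitable absolute constant. With probability at least $1-n^{-10}$ the network is strongly connected, and for every $m$ and $v\in V_m$,*

$$\mathcal A_v=(1+O(\epsilon))\frac{\zeta_mk_v^{\rm out}}Z=(1+O(\epsilon))\frac1Z\sum_l\zeta_l\,k_{l\to v}.\tag{13}$$

*Here $k_{l\to v}$ counts the arcs from $V_l$ to $v$, and $Z=\sum_m\zeta_m\sum_{v\in V_m}k_v^{\rm out}$.*

*Proof.* Let $D_m$ be the set of links inside $V_m$, and $\hat F_m$ the mean of $F$ on $V_m$ with weights $d_v$. Cheeger's inequality [20] states that

$$\sum_{v\in V_m}d_v(F(v)-\hat F_m)^2\le\frac2{\phi^2}\sum_{e\in D_m}p_e|\nabla_eF|^2 .\tag{14}$$

It follows that, for $u,v\in V_m$,

$$(F(u)-F(v))^2\le\frac4{\phi^2d}\sum_{e\in D_m}p_e|\nabla_eF|^2 .\tag{15}$$

(a) By (12), the vector equal to $\zeta_m$ on $V_m$ is a balance vector of the mean network. By (15), $z_{D_m}R_{D_m}\le4/(\phi^2d)$.

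The links $D_{ml}$ between two adjacent communities form a complete bipartite graph with equal conductances, whose Cheeger constant is at least $1/2$. Its total conductance is $C_{ml}=(\zeta_mM_{ml}+\zeta_lM_{lm})/2$. For any $F$, some link of $D_{ml}$ has $|\nabla_eF|^2\le\mathcal E(F)/C_{ml}$. Therefore

$$R_{D_{ml}}\le3(R_{D_m}+R_{D_l}+1/C_{ml}).$$

Summing over these sets gives $\rho\log n\le C\sigma$. Each set has ${\rm vol}(D)/\deg_D\le2n$, so Lemma 2 gives $\Lambda\le C\sigma/\phi$. Theorem 1 and (2) now give (13).

(b) Let $\theta_m=\max_{V_m}z$, and let $O_m$ be the oscillation of $z$ on $V_m$. In the circulation $\bar w$, the external inflow and outflow of $V_m$ are equal, and at most $B\theta_m$. Multiply the balance equation at $v$ by $z_v$ and sum over $V_m$. This gives

$$\sum_{e\in D_m}p_e|\nabla_ez|^2\le B\theta_mO_m .$$

By (15), $O_m\le4B\theta_m/(\phi^2d)$.

Consequently $\theta$ is a balance vector of a matrix with entries $(1+O(B/(\phi^2d)))M_{ml}$. Each tree has $K-1$ arcs, so after rescaling, $z_v=(1+O(KB/(\phi^2d)))\zeta_m$ on $V_m$.

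The sets $D_m$ cover all random links, and $\theta_mp_e/2\le c_e\le\theta_mp_e$ on $D_m$. Equation (15) and Lemma 2 again give $\rho\log n\le C\sigma$ and $\Lambda\le C\sigma/\phi$. We conclude as in (a). ∎

For bounded $K$, $\kappa$ and $1/\phi$, and $d\gg\log N$, case (a) applies whenever $M_*\gg\log N$. Case (b) applies from a single arc in each direction up to $B\ll d$. The two ranges overlap. If the nonzero entries of $M$ are comparable, every coupling strength is thus covered, since in the weakest range one can condition on the external arcs, provided they connect the communities. The theorem also permits $K$ to grow.

The weights $\zeta_l$ in (13) depend on nothing internal to the communities. To compare with (1) in case (a), let $\mu_m^{\rm out}$ and $\mu_m^{\rm in}$ be the mean external degrees in $V_m$. Chernoff's bound for the degrees turns (13) into

$$\frac{\mathcal A_v}{k_v^{\rm in}}=(1+O(\epsilon))\frac{\zeta_m}Z\,\frac{d_v+\mu_m^{\rm out}}{d_v+\mu_m^{\rm in}},\tag{16}$$

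with probability $1-O(n^{-10})$. The community walk of [1] has $\pi_m\propto\zeta_mN_m\bar x_m^{\rm out}$, where $\bar x_m^{\rm out}$ is the mean outward degree. So (16) proves (1) when internal degrees are nearly equal within each community, or when $|\mu_m^{\rm out}-\mu_m^{\rm in}|\ll d$.

Otherwise hubs and small nodes of one community can have different efficiencies, and (13) should replace (1). The second form of (13) also assigns an intermediate efficiency to a node fed by several communities. This agrees qualitatively with the behavior of cortical entry nodes reported in [1].

### C. Efficiency for communities with reciprocal edges

Reciprocity is absent from (13), but it appears at the next order. Take case (a), and suppose that an internal arc of $V_m$, given that it is present, is reciprocated with probability $q_m$. In the construction of [1], $q_m=2r_m/(1+r_m)$. Define

$$\chi_m=\frac{q_m}{N_m}\sum_{v\in V_m}\frac1{d_v},\qquad\eta=\sqrt{\frac{\log n}d}+\sqrt{\frac d{M_*}}+\frac{\max_m\mu_m^{\rm out}}d .$$

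Let $\bar k_v=d_v+\mu_m^{\rm out}$ be the expected outward degree, and let $m(v)$ be the community of $v$. Put

$$W=\sum_v\zeta_{m(v)}\bar k_v,\qquad\bar\chi=\frac1W\sum_v\zeta_{m(v)}\bar k_v\chi_{m(v)} .$$

We set $\mathcal A=0$ if the network is not strongly connected.

**Theorem 3.** *Let $K$, $\kappa$ and $1/\phi$ be bounded, and let $\eta\log n\to0$. Then, uniformly over $v\in V_m$,*

$$\mathbb E\mathcal A_v=\frac{\zeta_m\bar k_v}W\left[1+\chi_m-\bar\chi+O\Big(\frac{\eta\log n}d\Big)\right].\tag{17}$$

*The constant depends only on the bounds on $K$, $\kappa$ and $1/\phi$.*

The error is $o(1/d)$. Two communities in a balanced network therefore have efficiencies, measured as $\mathbb E\mathcal A_v/\mathbb Ek_v^{\rm in}$, in the ratio

$$1+\chi_m-\chi_l+o(1/d).$$

For example, an undirected $d$-regular community exceeds one without mutual edges by the factor $1+(1+o(1))/d$. Reciprocity, internal degree and degree heterogeneity all enter through the single number $\chi_m$.

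*Proof.* Normalize $\min\zeta=1$, so that $z$ is of order one and $d^2\le W\le Cn$. The proof of Theorem 2 shows that $\rho$ and all resistances are $O(1/d)$, and that

$$\sum_ec_e|\nabla_e\bar h^{ab}|=O(\log n).\tag{18}$$

Let $w_\alpha=z_{\alpha^-}A_\alpha$ and $Y_v=W\mathcal A_v/(z_vk_v^{\rm out})$, with $Y=0$ when $\mathcal A=0$. Always $0\le Y_v\le W$.

By Theorem 1, (8) and Chernoff's bound, the following hold outside an event of probability $O(n^{-10})$. The configuration $w$ is regular, and $y_v$, $Y_v$ and $k_v^{\rm out}/d_v$ all equal $1+O(\eta)$. We first work on this good event.

*Step 1: the local response.* Let $\nu,\nu'$ be probability vectors with entries $O(1/d)$. We claim that

$$|\langle\nu-\nu',F\rangle|\le C(d^{-1}+M_*^{-1/2})\sqrt{\mathcal E(F)} .\tag{19}$$

Indeed, (14) and Cauchy–Schwarz give

$$\sum_s\nu_s|F(s)-\hat F_{m(s)}|\le Cd^{-1}\sqrt{\mathcal E(F)} .$$

This applies also to the uniform vector on a community, because $N_m>d$. By Jensen's inequality, the uniform averages of $F$ on adjacent communities differ by at most $C\sqrt{\mathcal E(F)/M_*}$. These estimates prove (19).

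Take $g$ from Lemma 3, and let $f(u)=y_uz_uk_u^{\rm out}$ be the flow through $u$. Put

$$\tilde g=g-\mathbf 1_u/f(u)+\mathbf 1_v/f(v).$$

Then $\Delta^*\tilde g=\nu_u-\nu_v$, where $\nu_u$ is the law of one step of the walk from $u$. Its entries are $O(1/d)$. By (4) and (19),

$$\sqrt{\mathcal E(\tilde g)}\le C(d^{-1}+M_*^{-1/2}).$$

Since resistances are $O(1/d)$, the oscillation of $\tilde g$ is $O(\eta/d)$. Using $\mathcal A_u/f(u)=\mathcal A_v/f(v)$, we obtain

$$g(u)-\langle\mathcal A,g\rangle=\frac1{z_ud_u}+O(\eta/d).$$

Let $w'$ be $w$ with this link emptied. By (6) and the normalization of $Y$,

$$\frac{Y_u(w')}{Y_u(w)}=\frac{\psi(u)}{\langle\mathcal A,\psi\rangle+O(1/W)}=1+\frac{w_\alpha-w_{\alpha'}}{z_ud_u}+O(\eta/d).$$

*Step 2: the mean flux.* Insert this into the identity (11), which holds for the present $Y$ as well. The bad event contributes $O(n^{-9})$. For $u=\alpha^-\in V_m$,

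$${\rm Cov}(Y_u,w_\alpha)=-\frac{{\rm Cov}(w_\alpha-w_{\alpha'},w_\alpha)}{z_ud_u}+O(\eta\bar w_\alpha/d+n^{-9}).$$

This is trivially true for nonrandom links. It is a reaction term in the sense of Onsager [21].

The covariance on the right equals $z_u\bar w_\alpha(1-q_m)$ for an internal arc. For an external arc it equals $z_u\bar w_\alpha(1-p_\alpha)$, with $p_\alpha\le\eta$. Put $\theta_u=\mathbb EY_u-(1-q_m)/d_u$. The mean flux is then

$$j_\alpha:=\mathbb E[Y_uw_\alpha]=\bar w_\alpha\Big[\theta_u-\frac{q_m}{d_u}\mathbf 1_{\alpha\text{ external}}+O(\eta/d)\Big]+O(n^{-9}).\tag{20}$$

*Step 3: the balance.* The fluxes $j_\alpha$ form a circulation. Testing against $h=\bar h^{ab}$ and using (18) gives

$$\theta_a-\theta_b=\sum_{\alpha\text{ external}}\bar w_\alpha\frac{q_{m(\alpha^-)}}{d_{\alpha^-}}\nabla_\alpha h+O(\eta\log n/d).\tag{21}$$

We replace $q_m/d_u$ by its community average $\chi_m$. All nodes of $V_m$ have the same mean external arcs. The resulting change is therefore, up to sign,

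$$\sum_m\zeta_m\mu_m^{\rm out}\sum_{u\in V_m}\Big(\frac{q_m}{d_u}-\chi_m\Big)(h(u)-t_m),$$

for any constants $t_m$. Choose $t_m$ to be a median of $h$ on $V_m$ with weights $d_u$. Integrating the definition of $\phi$ over level sets gives

$$\sum_{u\in V_m}d_u|h(u)-t_m|\le\phi^{-1}\sum_{e\in D_m}p_e|\nabla_eh|=O(\log n).$$

Hence the change is $O(\max_m\mu_m^{\rm out}\log n/d^2)=O(\eta\log n/d)$.

After this replacement we may add the internal arcs to the sum in (21), since opposite arcs cancel. The sum becomes $\sum_u\chi_{m(u)}\Delta h(u)=\chi_{m(a)}-\chi_{m(b)}$, with $\Delta$ taken for $\bar w$. So, for some constant $\theta$,

$$\theta_v=\theta+\chi_{m(v)}+O(\eta\log n/d).$$

Finally, $\mathbb E\mathcal A_v=W^{-1}\sum_{\alpha^-=v}j_\alpha$, and external arcs carry at most a fraction $\eta$ of the mean weight leaving $v$. Thus (20) gives (17) with $\theta$ in place of $1-\bar\chi$. Summing over $v$ shows that $\theta=1-\bar\chi+O(\eta\log n/d)$. ∎

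### D. Efficiency for a chain of balanced communities

A bias of order $1/d$ need not remain small when there are many communities. To show this we use a solvable network with parallel links.

Each of $K$ communities has a hub, $Q=d^5$ left gates and $Q$ right gates. The links are as follows.

- A left gate is joined to its hub by $d$ mutual links.
- A right gate is joined to its hub by $2d$ links, each carrying one arc of uniformly random direction.
- For $m<K$, the $i$th right gate of community $m$ is joined to the $i$th left gate of community $m+1$ by one mutual link.

The communities are identically distributed, and every pair is exactly balanced. The mean network is undirected, so $z\equiv1$ and (1) predicts equal efficiencies.

**Theorem 4.** *Let $d\to\infty$ and $2\le K\le d^2$. Then $\rho=O(1/d)$, $\Lambda=O(K\log d/d)$, and $\log n$ is of order $\log d$. With probability tending to one, the network is strongly connected, and the values $\theta_m$ of $x$ at the hubs satisfy*

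$$\log\frac{\theta_K}{\theta_1}=(1+o(1))\frac{K-1}d .\tag{22}$$

*Moreover, with probability tending to one, some right gate $u$ of community $K$ has $x_u/\theta_K\ge1+2\sqrt{\log d/d}$.*

*Proof.* Every resistance is at most $2/d+3K/Q$, which bounds $\rho$. The random links of one community form a star with Cheeger constant $1$, and each has $R_e\le1/d$. Lemma 2 bounds $\Lambda$.

Let $k_i$ be the number of arcs from the $i$th right gate $u$ of community $m$ to its hub. It is binomial with parameters $2d$ and $1/2$. By Hoeffding's inequality, all these numbers lie in $[d/2,3d/2]$ with probability tending to one. The network is then strongly connected.

For $m<K$, let $u'$ be the left gate linked to $u$. The net flux $j_i$ is the same along the three segments between the hubs:

$$j_i=(2d-k_i)\theta_m-k_ix_u=x_u-x_{u'}=d(x_{u'}-\theta_{m+1}).$$

With $\tau=1+1/d$, elimination gives $(1+\tau k_i)j_i=(2d-k_i)\theta_m-k_i\theta_{m+1}$. The total flux across the cut vanishes, so

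$$\frac{\theta_{m+1}}{\theta_m}-1=\frac{Q^{-1}\sum_i2(d-k_i)/(1+\tau k_i)}{Q^{-1}\sum_ik_i/(1+\tau k_i)} .$$

The denominator is $1+o(1)$. The variable $s=k_i-d$ is symmetric with variance $d/2$, so the numerator has mean

$$\mathbb E\frac{2\tau s^2}{(d+2)^2-\tau^2s^2}=\frac{1+o(1)}d .$$

For the last equality, note that $|s|\le d^{3/4}$ except with probability $2{\rm e}^{-\sqrt d}$, and that the integrand is always $O(d)$.

The terms of the numerator lie in $[-1,2d]$. By Hoeffding's inequality, it is within $d^{-5/4}$ of its mean except with probability $2{\rm e}^{-c\sqrt d}$. A union bound over $m$ proves (22).

A right gate of community $K$ has $x_u/\theta_K=(2d-k_i)/k_i$. By the de Moivre–Laplace estimate, $k_i\le d-\sqrt{d\log d}$ has probability $d^{-1+o(1)}$. With probability tending to one, this happens for one of the $d^5$ independent gates. ∎

For $K=2$, the term $\sqrt{\rho\log n}$ in Theorem 1 is attained up to a constant. For $K=\lfloor d^{0.9}\rfloor$, the error exceeds that term by a power of $d$ and matches $\Lambda$ up to a logarithm.

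For $K\gg d$, the efficiencies of the end hubs differ by $\exp((1+o(1))K/d)$, because the ratio of outward to inward degree of each hub stays between two constants. This happens although $\rho\log n\to0$. Exchanging the roles of left and right gates reverses the effect without changing the expected adjacency matrix. Reciprocity therefore acts as a ratchet that the mean-field description cannot detect.

## IV. Conclusions

The steady state of a random directed network follows that of its mean network at every node, up to a fluctuation controlled by effective resistance and a bias controlled by the length of flows. No assumption on the global mixing time is needed. For modular networks this proves the efficiency law of [1] in a corrected form, which allows strongly heterogeneous degrees and very weak coupling.

The independence of efficiency from internal structure holds only at leading order. The next term is the reciprocity of the community times its mean inverse degree. When reciprocity is unevenly placed, effects of this size can compound along a chain and become exponentially large.

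Our estimates need degrees growing faster than $\log N$, and Theorem 3 needs $d\gg\log^3N$. They do not cover the small fixed degrees simulated in [1] or the bounded-degree regimes of [5, 6], and for a single ER digraph [4] reaches lower degrees. Finding the efficiency at bounded degree in the presence of mutual edges is a natural next problem.
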